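\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}

\title{Dynamical Higgs Mechanism from Instantons: \\ Many Flavors instead of Diquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the mean-field energy of the instanton-induced interaction of $N_f$ massless flavors over all Hartree--Fock--Bogoliubov states, without an ansatz. For every $N_f$ and every $N_c\geq3$ we prove that the vacuum has neither diquark condensates nor color--flavor locking. The unmodified interaction can nevertheless break color. At low instanton density and above a critical number of flavors it generates an adjoint quark-antiquark condensate. Among translation and rotation invariant states, this number is exactly 16 for three colors, with residual group $SU(2)\times U(1)$, and it grows as $4.97\sqrt{N_c}$ at large $N_c$. For sufficiently many flavors the residual group is $SU(N_c-2)\times SU(2)\times U(1)$.
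\end{abstract}

\maketitle

The quark interaction induced by instantons \cite{thooft} is attractive in colorless and in some colored channels. A condensate in a colored channel would act as a composite Higgs field. Diakonov, Forkel and Lutz \cite{dfl} examined this possibility for two flavors, in mean-field approximation and with a two-parameter ansatz. For $N_c\geq3$ they found diquark condensates only at saddle points. They obtained a Higgs vacuum by changing the couplings by hand, and left purely quark-antiquark colored condensates aside. In this letter we remove the ansatz and the restriction to two flavors, and we find a Higgs vacuum with the couplings unchanged.

Diquarks were later found to condense at high baryon density \cite{csc,carter}. In the vacuum, their absence was confirmed for two flavors and constant condensates of prescribed form \cite{carter,rmt,zhou}. For three flavors Wetterich proposed that instantons generate a color--flavor locked octet condensate \cite{wetterich}, but neither instanton liquid simulations \cite{schaefer} nor a study of the one-instanton potential \cite{gies} found evidence for it. The Vafa--Witten theorem \cite{vw} does not decide the problem treated here. It concerns the exact theory with massive quarks, and it protects flavor and baryon number but not color. As in Ref.~\cite{dfl}, color breaking will mean the breaking of the global color symmetry of the effective quark theory.

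We work in a cubic box of volume $V$ with antiperiodic boundary conditions. Like Ref.~\cite{dfl} we use a three-momentum cutoff, $|p|\leq\lambda$, which leaves $\cal N$ momenta. The chiral quark fields $L_f,R_f$ are vectors with a momentum, a color and a two-valued spin index. The free Hamiltonian and the instanton vertex (see \cite{thooft,carter}) are
\begin{align}
H_0&=\sum_f\big(L_f^\dagger hL_f-R_f^\dagger hR_f\big),\qquad h=-\vec\sigma\cdot\vec p, \\
Y(r)&=\int dU\prod_{f=1}^{N_f}2\,(R_f^\dagger w)(w^\dagger L_f),\qquad w=|r\rangle\otimes u .
\end{align}
Here $\langle p|r\rangle={\cal N}^{-1/2}e^{-ipr}$. The color-spin vector $u_{ak}=U_{ak}/\sqrt2$, $k=1,2$, describes the zero mode of an instanton with orientation $U\in SU(N_c)$. The measures $dU$ and $dr=d^3r/V$ are normalized to one. The unit vectors $w$ span the one-particle space, since $\int dr\,dU\,ww^\dagger=1/(2N_c{\cal N})$. We assume $N_c\geq3$ throughout.

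The mean-field approximation restricts the Hamiltonian $H_0-gV\int dr\,(Y+Y^\dagger)$ to states that obey Wick's theorem. We keep all contractions, normal and anomalous, so no Fierz form has to be chosen. Let $T$ be the kinetic energy density above the free Dirac sea. We consider three energy densities,
\begin{align}
\epsilon_g&=T-2g\int dr\,{\rm Re}\langle Y(r)\rangle,\nonumber\\
\epsilon_n&=T-n\log\int dr\,{\rm Re}\langle Y(r)\rangle,\label{energies}\\
\epsilon_{\rm loc}&=T-n\int dr\,\log{\rm Re}\langle Y(r)\rangle,\nonumber
\end{align}
with $g,n>0$ and with the logarithm of a nonpositive number read as $-\infty$. The first has a fixed coupling. The second follows, up to a constant, from the prescription of Ref.~\cite{dfl}: one adds $n\log g$, with $n$ the density of instantons and anti-instantons, and makes the result stationary in $g$. The third fixes that density at every point.

A {\it vacuum} is a minimizer among all Wick states. A {\it uniform vacuum} is a minimizer among those invariant under translations and under the rotations of the box. For such states $\epsilon_n=\epsilon_{\rm loc}$. Both kinds of minimizer exist by compactness and lower semicontinuity.

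We first compare an arbitrary state with one that has no diquarks. Collect the fields into $2N_f$ blocks, $\chi=(L_1,\dots,L_{N_f},R_1^\dagger,\dots,R_{N_f}^\dagger)$. Then $H_0=\chi^\dagger{\rm diag}(h,\dots,h,\bar h,\dots,\bar h)\chi$, where the bar denotes complex conjugation. A Wick state is specified by $\gamma_{ij}=\langle\chi_j^\dagger\chi_i\rangle$ and the antisymmetric matrix $\alpha_{ij}=\langle\chi_j\chi_i\rangle$, subject to \cite{bls}
\begin{equation}
0\leq\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^\dagger&1-\bar\gamma\end{pmatrix}\leq1 .
\end{equation}
The matrix $\alpha$ contains the quark-antiquark condensates as well as the $LL$ and $RR$ diquarks. Put $X=1-2\gamma$ and $C=\sqrt{1-X^2}$, so that $X+iC$ is unitary. The idea of replacing the pairing matrix by $\sqrt{\gamma-\gamma^2}=C/2$ comes from the theory of attractive two-body forces \cite{bls,bfj}.

From $\Gamma^2\leq\Gamma$ we have $4\alpha\alpha^\dagger\leq C^2$. The square root is operator monotone, so $2(\alpha\alpha^\dagger)^{1/2}\leq C$, and by conjugation $2(\alpha^\dagger\alpha)^{1/2}\leq\bar C$. The polar decomposition of $\alpha$ then gives
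\begin{equation}
2\alpha=C^{1/2}K\,\bar C^{1/2},
\end{equation}
where $K$ is a contraction, i.e.\ has operator norm at most one.

Let $w_I$ be the vector that vanishes outside block $I$ and equals $w$ there for $I\leq N_f$, or $\bar w$ for $I>N_f$. Let $W$ have the columns $C^{1/2}w_I$. By Wick's theorem
\begin{equation}
\langle Y(r)\rangle=\pm\int dU\,{\rm Pf}A,\qquad A_{IJ}=2w_I^\dagger\alpha\,\bar w_J=(W^\dagger K\bar W)_{IJ},
\end{equation}
with a sign that depends only on $N_f$. Now transpose the last $N_f$ diagonal blocks of $X+iC$, and let $v=x+ic$ be the mean of all $2N_f$ diagonal blocks, with $x$ and $c$ hermitian. Then $v$ is a contraction, $c\geq0$, and
\begin{equation}
T=\frac{N_f}{V}\,\Tr(|h|-hx),\qquad \tr W^\dagger W=2N_f\,y,\qquad y(r,U)\equiv w^\dagger c\,w .
\end{equation}
By the Schwarz inequality the singular values of $A$ sum to at most $\tr W^\dagger W$. Their geometric mean is therefore at most $y$, which means
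\begin{equation}
|{\rm Pf}A|\leq y^{N_f}.\label{pf}
\end{equation}

Conversely, any contraction $v=x+ic$ with $c\geq0$ defines a {\it flavor-blind state}. In it the flavors are uncorrelated, all quark-quark contractions vanish, and each flavor has the density matrix
\begin{equation}
\frac12\begin{pmatrix}1-x&c\\ c&1+x\end{pmatrix}\label{blind}
\end{equation}
in $(L,R)$ space. This is admissible because its eigenvalues are $(1\pm\varsigma)/2$, with $\varsigma$ the singular values of $v$. The flavor-blind state has the same $T$ as the original one, and $\langle Y(r)\rangle=\int dU\,y^{N_f}$. By (\ref{pf}), none of the three energies is raised by the replacement.

This does not yet exclude degenerate diquark vacua, which do exist for $N_c=2$ \cite{dfl}. So let the original state be a vacuum. Then $v$ is optimal among flavor-blind states, ${\rm Re}\langle Y\rangle=\int dU\,y^{N_f}$, and by continuity (\ref{pf}) is an equality for all $(r,U)$. If $y\equiv0$, then $C=0=\alpha$ and the vacuum is the free sea. Otherwise $y>0$ almost everywhere, since $y$ is real analytic.

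Move $v$ along the segment towards any other contraction $v'=x'+ic'$ with $c'\geq0$. The first variation shows that $v$ maximizes, on this convex set, the linear function
\begin{equation}
\Tr(hx'+Dc')={\rm Re}\,\Tr(h+iD)^\dagger v',\qquad D=\int dr\,dU\,\mu\,ww^\dagger,\label{linear}
\end{equation}
where $\mu$ is $y^{N_f-1}$ times a positive function of $r$.\footnote{For $\epsilon_{\rm loc}$, $\mu=nVy^{N_f-1}/\int dU\,y^{N_f}$. Zeros of the denominator are handled by Fatou's lemma, since $(1-t)y+ty'\geq(1-t)y$ bounds the difference quotients of the logarithm from below. The choice $v'=i$ then shows that $\mu$ is integrable.} The matrix $D$ is positive definite, so $h+iD$ is invertible. Among all contractions, the only maximizer of (\ref{linear}) is then the unitary polar factor of $h+iD$. An eigenvector $b$ of this factor with eigenvalue $e^{i\theta}$ satisfies
\[
b^\dagger(h+iD)b=e^{i\theta}\,b^\dagger|h+iD|\,b,
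\]
so that $\sin\theta>0$. The polar factor thus belongs to our set and equals $v$. In particular $v$ is unitary and $c>0$.

A unitary matrix is a mean of contractions only if they all coincide with it, by strict convexity of the Hilbert--Schmidt norm. The diagonal blocks of $X+iC$ are therefore $v$ or its transpose. Since they are unitary, the other blocks vanish. Hence $\gamma$ is that of the flavor-blind state, and $W^\dagger W=y$. Equality in (\ref{pf}) makes $\Omega=A/y$ unitary. As $K$ is a contraction, this forces $K\bar W=W\Omega$, or
\begin{equation}
B\,\bar w_J=\sum_Iw_I\,\Omega_{IJ}(r,U),\qquad B=2C^{-1}\alpha .\label{rigid}
\end{equation}

The matrix $B$ does not depend on $(r,U)$. For a diquark block, $I,J\leq N_f$, eq.~(\ref{rigid}) reads $B_{IJ}\bar w=\Omega_{IJ}w$. Fix $r$ and any three orthonormal color vectors $b_1,b_2,b_3$. This is where $N_c\geq3$ enters. Let the first two columns of $U$ be $b_1$ and $zb_2+z'b_3$, with $|z|^2+|z'|^2=1$. The $b_1$ component of the first column and the $b_2$ component of the second give
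\begin{equation}
\Omega_{IJ}=d_0+d_1\bar z+d_2\bar z',\qquad z\,\Omega_{IJ}=d_3+d_4\bar z+d_5\bar z',
\end{equation}
with constants $d_i$. Multiply $z$ and $z'$ by a common phase and compare its powers. This yields $d_0=0$ and $z(d_1\bar z+d_2\bar z')=d_3$. Setting $z=0$ gives $d_3=0$, and then $d_1=d_2=0$. Thus $\Omega_{IJ}\equiv0$ and $B_{IJ}=0$. The conjugate argument applies to $I,J>N_f$.

For $I\leq N_f<J$, eq.~(\ref{rigid}) reads $B_{IJ}w=\Omega_{IJ}w$. An eigenvalue of a fixed matrix that depends continuously on $(r,U)$ is constant. These entries of $\Omega$ therefore form a constant unitary flavor matrix $\omega$, and $2\alpha_{f,N_f+f'}=\omega_{ff'}c$. Finally $\langle Y\rangle=\det\omega\int dU\,y^{N_f}$ requires $\det\omega=1$. Every construction above commutes with translations and rotations, so the argument also applies to uniform vacua. We have proved:

\medskip
{\bf (I)} {\it For every $N_f$, every $N_c\geq3$ and each of the energies (\ref{energies}), every vacuum and every uniform vacuum is an $SU(N_f)_R$ rotation of a flavor-blind state. All quark-quark contractions vanish, and a vector flavor group $U(N_f)$ survives without being locked to color.}
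\medskip

Color can thus be broken only by a flavor-blind quark-antiquark condensate. We describe it by the color-spin matrix $S(r)=\langle r|c|r\rangle$, which satisfies $0\leq S\leq1$ and $y=u^\dagger Su$, and we put
\begin{equation}
\|S\|^2=\frac{\tr S^2}{2N_c},\qquad \phi^2=\int dr\,\|S(r)\|^2 .
\end{equation}
The {\it standard state} is the Dirac sea with a common constituent mass $m$, that is, $v=(h+im)/E_p$ with $E_p=\sqrt{p^2+m^2}$. It has $S=\phi$ and $T=T_0(\phi)$, where
\begin{equation}
\phi=\frac1{\cal N}\sum_p\frac m{E_p},\qquad T_0(\phi)=\frac{2N_cN_f}V\sum_p(|p|-E_p+m\phi).\label{standard}
\end{equation}
The first equation defines an increasing, strictly convex function $m(\phi)$ on $[0,1)$, and $T_0'=2N_cN_f{\cal N}m/V$.

Take any flavor-blind state with $0<\phi<1$. (The values 0 and 1 mean $c=0$ and $c=1$.) Set $m=m(\phi)$, $M(r)=mS(r)/\phi$ and $\tilde D={\cal N}\int dr\,|r\rangle\langle r|\otimes M(r)$. The momentum blocks $\tilde D_{pp'}$ are the Fourier coefficients of $M$ at $p-p'$. Hence $\tr(\tilde D^2)_{pp}\leq2N_cm^2$ by Parseval's identity. Moreover $x^2+c^2=(v^\dagger v+vv^\dagger)/2\leq1$. The Schwarz inequality gives
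\begin{equation}
\Tr(hx+\tilde Dc)\leq\sum_p\big[\tr(h^2+\tilde D^2)_{pp}\;\tr(x^2+c^2)_{pp}\big]^{1/2}\leq2N_c\sum_pE_p .
\end{equation}
Since $\Tr\tilde Dc=2N_c{\cal N}m\phi$, we obtain
\begin{equation}
T\geq T_0(\phi).\label{kin}
\end{equation}
Equality requires $M$ to be constant, because every nonzero wave vector moves some $p$ out of the cutoff sphere. It further requires $x=h/E_p$, $c=M/E_p$ and $x^2+c^2=1$, so that $M=m$. Only the standard state saturates (\ref{kin}).

The gain in interaction energy at given $\|S\|$ is measured by
\begin{equation}
F(S)=\|S\|^{-N_f}\int dU\,(u^\dagger Su)^{N_f}.
\end{equation}
Let $\kappa'$ be its maximum over all nonzero $S\geq0$, and $\kappa$ its maximum over those that act on color only. Then $1\leq\kappa\leq\kappa'$. Uniform states have $S$ of the second kind, because the rotations of the cube act irreducibly on spin. Eq.~(\ref{kin}) and the concavity of the logarithm give
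\begin{equation}
\epsilon_{\rm loc}\geq T_0(\phi)-nN_f\log\phi-n\log\kappa'\geq\epsilon_s-n\log\kappa'.\label{lower}
\end{equation}
Here $\epsilon_s$ is the lowest energy of a standard state. It is reached at the unique $\phi_s$ with $\phi_sT_0'(\phi_s)=nN_f$, which is the usual gap equation $n=(2N_c/V)\sum_pm^2/E_p$. For uniform states $\kappa'$ can be replaced by $F(S)\leq\kappa$.

The uniform bound becomes sharp at low density. We have $0\leq1/|p|-p^2/E_p^3\leq3m/p^2$, and the momentum averages of $1/|p|$ and $1/p^2$ stay bounded as $V\to\infty$. Hence
\begin{equation}
m'(\phi)=m'(0)\,[1+O(\phi)],\qquad T_0(\phi)=\tfrac12T_0''(0)\,\phi^2\,[1+O(\phi)],\label{dilute}
\end{equation}
uniformly in large $V$, and $\phi_s$ is of order $\sqrt n$. A Dirac sea in which color $a$ has the mass $m(s_a)$ has $S={\rm diag}(s_a)$ and
\begin{equation}
\epsilon_{\rm loc}=\frac1{N_c}\sum_aT_0(s_a)-n\log\int dU\,y^{N_f},\qquad y=\frac12\sum_as_aP_{aa},\label{uniform}
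\end{equation}
where $P$ projects on the first two columns of $U$. Every uniform vacuum at fixed density is of this form, with $0<s_a<1$, since $D$ in (\ref{linear}) is then a constant positive color matrix. Choosing $F(S)=\kappa$ and $\|S\|=\phi_s$, we find a state with
\begin{equation}
\epsilon_{\rm loc}=\epsilon_s-n\log\kappa+O(n^{3/2}).\label{trial}
\end{equation}

Let $S_{\rm ad}$ be the part of $S$ that is traceless in color, and $\phi_{\rm ad}^2=\int dr\,\|S_{\rm ad}\|^2$. The color singlet part contributes $\tr S/2N_c\leq\|S\|$ to $y$, so $y\leq\|S\|+\sqrt{2N_c}\,\|S_{\rm ad}\|$. As in (\ref{lower}), every flavor-blind state then obeys
\[
\epsilon_{\rm loc}\geq T_0(\phi)-nN_f\log\big(\phi+\sqrt{2N_c}\,\phi_{\rm ad}\big)
\geq\epsilon_s-nN_f\log\big(1+\sqrt{2N_c}\,\phi_{\rm ad}/\phi\big).
\]
For a vacuum, $\epsilon_{\rm loc}\leq\epsilon_s\leq nN_f(1-\log\phi_s)$. The first inequality therefore gives $\phi\geq\phi_s/[e(1+\sqrt{2N_c})]$. Comparing the second with (\ref{trial}), and using (\ref{lower}) and the equality case of (\ref{kin}), we arrive at a criterion:

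\medskip
{\bf (II)} {\it Consider $\epsilon_{\rm loc}$, and identify states related by chiral rotations. If $\kappa'=1$, the standard state is the only vacuum at every density. If $\kappa=1$, it is the only uniform vacuum. If $\kappa>1$, there is a density, independent of the large volume $V$, below which every vacuum and every uniform vacuum breaks color, with $\phi\geq{\rm const}\cdot\sqrt n$ and}
\begin{equation}
\frac{\phi_{\rm ad}}{\phi}\geq\frac{\kappa^{1/N_f}-1}{\sqrt{2N_c}}-O(\sqrt n).
\end{equation}

Since $F^{1/N_f}$ is the $L^{N_f}$ norm of $y/\|S\|$, it does not decrease with $N_f$, which may be taken real in $F$. There is thus a critical integer $N_f^*$ such that $\kappa>1$ exactly for $N_f\geq N_f^*$. We now evaluate the criterion in three cases.

\medskip
a) $N_f\leq4$:

Normalize $S=1+\zeta Z$, with $\tr Z=0$, $\|Z\|=1$ and $\zeta\geq0$, and put $\xi=u^\dagger Zu$. Then $\int dU\,\xi=0$ and
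\begin{equation}
F=(1+\zeta^2)^{-N_f/2}\int dU\,(1+\zeta\xi)^{N_f}.\label{Fzeta}
\end{equation}
We bound the moments of $\xi$ by Gaussian ones. Let $G$ be an $N_c\times2$ matrix of independent standard complex Gaussians, and let $\sf E$ denote its average. Read as a color-spin vector, $G$ has the polar decomposition $G=\sqrt2\,Qu$. The positive spin matrix $Q=q_0+\vec q\cdot\vec\sigma$ is isotropic and independent of $u$. Hence
\[
{\sf E}\,Q^2=N_c,\qquad {\sf E}\,Q\sigma_iQ={\sf E}(q_0^2-\vec q^{\,2}/3)\,\sigma_i\equiv\eta N_c\,\sigma_i,
\]
so that $\eta=1/3+2\,{\sf E}\det Q/(3N_c)\leq1$. By Gram--Schmidt, $(\det Q)^2$ is a product of independent gamma variables of orders $N_c$ and $N_c-1$. The log-convexity of the gamma function gives
\begin{equation}
{\sf E}\det Q=\frac{\Gamma(N_c+\frac12)\Gamma(N_c-\frac12)}{\Gamma(N_c)\Gamma(N_c-1)}\geq N_c-1,\qquad \eta\geq1-\frac2{3N_c}\geq\frac79 .
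\end{equation}
Obtain $Z'$ from $Z$ by dividing the part that is traceless in spin by $\eta$. Then $\tr Z'=0$, $\tr Z'^2\leq2N_c/\eta^2$, and $\xi$ is a conditional mean:
\begin{equation}
\xi={\sf E}\Big[\frac{G^\dagger Z'G}{2N_c}\,\Big|\,u\Big]={\sf E}\Big[\frac{G^\dagger Z'G}{|G|^2}\,\Big|\,u\Big].\label{cond}
\end{equation}
The second form holds because $|G|^2$, a gamma variable of order $2N_c$, is independent of $G/|G|$.

The second and fourth moments of $G^\dagger Z'G$ are $\tr Z'^2$ and $3(\tr Z'^2)^2+6\,\tr Z'^4\leq9(\tr Z'^2)^2$. Jensen's inequality, applied to the second form in (\ref{cond}), yields
\begin{align}
\int dU\,\xi^2&\leq\frac1{\eta^2(2N_c+1)}<\frac14,\nonumber\\
\int dU\,\xi^4&\leq\frac{18N_c}{\eta^4(2N_c+1)(2N_c+2)(2N_c+3)}<\frac3{10}.
\end{align}
It follows that $4\int dU\,|\xi|^3<11/10$ and
\begin{equation}
(1+\zeta^2)^2-\int dU\,(1+\zeta\xi)^4\geq\frac{\zeta^2}{10}\,(5-11\zeta+7\zeta^2)\geq0 .
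\end{equation}
Thus $\kappa'=1$ for $N_f\leq4$. For $N_f=2$ this also gives $\int dr\,\langle Y\rangle\leq\phi^2$, which together with (\ref{kin}) settles $\epsilon_g$ and $\epsilon_n$.

\medskip
{\bf (III)} {\it For $N_f\leq4$ and all $N_c\geq3$, every vacuum of $\epsilon_{\rm loc}$ is a standard state. For $N_f=2$ this holds for all three energies (\ref{energies}).}
\medskip

The two-flavor vacuum of Ref.~\cite{dfl} therefore survives the competition of all colored, anisotropic and inhomogeneous condensates.

\medskip
b) $N_c=3$:

We first determine the shape of a uniform vacuum, with $s_1\geq s_2\geq s_3$. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials of the $s_a$. We use the familiar device of varying $e_3$ at fixed $e_1$ and $e_2$. For distinct roots, $\partial s_a/\partial e_3=1/\prod_{b\neq a}(s_a-s_b)$. The derivative of $\sum_aT_0(s_a)$ is then a second divided difference of the strictly convex function $T_0'$, and is positive.

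For the interaction, note that the numbers $1-P_{aa}=|U_{a3}|^2$ are uniformly distributed on the simplex, and that $y=\sum_ay_a|U_{a3}|^2$ with $y_a=(e_1-s_a)/2>0$. Therefore
\begin{equation}
\sum_{k\geq0}\binom{k+2}2t^k\int dU\,y^k=\prod_a\frac1{1-ty_a}\equiv{\cal G}(t).
\end{equation}
Of the elementary symmetric polynomials of the $y_a$, only $y_1y_2y_3=(e_1e_2-e_3)/8$ depends on $e_3$. So $\partial{\cal G}/\partial e_3=-t^3{\cal G}^2/8$, which has no positive Taylor coefficient. Lowering $e_3$ thus strictly lowers the energy (\ref{uniform}). Unless $s_1=s_2$, a small decrease of $e_3$ gives three distinct roots in $(0,1)$. Every uniform vacuum consequently has
\begin{equation}
S\propto{\rm diag}(1,1,1-2z),\qquad 0\leq z<\tfrac12 .
\end{equation}

For this matrix $y=1-zP_{33}$, and $P_{33}$ has the density $2t$ on $[0,1]$. Hence
\begin{equation}
F=\frac{2\int_0^zt\,(1-t)^{N_f}dt}{z^2\,\Phi^{N_f/2}},\qquad\Phi=1-\frac43z+\frac43z^2 .\label{F3}
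\end{equation}
Take $N_f=15$. The numerator and the denominator vanish at $z=0$. Their derivatives are $2z(1-z)^{15}$ and $2z\,\Phi^{13/2}\Psi$, where $\Psi=1-\frac{19}3z+\frac{34}3z^2>0$. The ratio of the derivatives tends to one at $z=0$, and
\begin{equation}
\frac d{dz}\log\frac{\Phi^{13/2}\Psi}{(1-z)^{15}}=\frac{10z\,(1-10z+36z^2)}{3(1-z)\,\Phi\,\Psi}>0
\end{equation}
for $0<z<1/2$. So $F<1$ for $z>0$, and by (\ref{lower}) the uniform vacuum has $z=0$. By monotonicity the same holds for all $N_f\leq15$.

For $N_f=16$ and $z=1/5$, on the other hand, eq.~(\ref{F3}) gives
\begin{equation}
F=\frac{25}{153}\Big[1-\frac{22}5\Big(\frac45\Big)^{17}\Big]\Big/\Big(\frac{59}{75}\Big)^8>\frac{0.1472}{0.1467}>1 .
\end{equation}

{\bf (IV)} {\it For three colors $N_f^*=16$. The uniform vacuum is standard at all densities for $N_f\leq15$. For $N_f\geq16$ and low density it has two equally heavy colors and a lighter one, and breaks $SU(3)$ to $SU(2)\times U(1)$.}

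\medskip
c) $N_c>3$:

Let $P_1$ project on the first color and take $Z=(N_cP_1-1)/\sqrt{N_c-1}$. The variable $P_{11}$ has the beta distribution with parameters $(2,N_c-2)$. Its variance gives $\int dU\,\xi^2=(N_c-2)/[2(N_c^2-1)]$, and (\ref{Fzeta}) becomes
\begin{equation}
F=1+\frac{N_f}2\Big[\frac{(N_f-1)(N_c-2)}{2(N_c^2-1)}-1\Big]\zeta^2+O(\zeta^3).
\end{equation}
Hence $\kappa>1$ for $N_f>2N_c+5+6/(N_c-2)$. In particular $N_f^*\leq2N_c+9<11N_c/2$.

At large $N_c$ a finite deformation wins much earlier. Define
\begin{equation}
\nu=\min_{t>0}\frac{4t}{\log(1+t^2)}\simeq4.97,
\end{equation}
and take $S=1+t\sqrt{N_c}\,P_1$ with the minimizing $t\simeq2$. Then $\|S\|^2=1+t^2+2t/\sqrt{N_c}$. We have $y\geq1+t^2$ whenever $|U_{11}|^2\geq2t/\sqrt{N_c}$, which happens with probability $(1-2t/\sqrt{N_c})^{N_c-1}$. For $N_f$ of order $\sqrt{N_c}$ this gives
\begin{equation}
\log F\geq\frac{N_f}2\log(1+t^2)-2t\sqrt{N_c}-O(1),
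\end{equation}
so $N_f^*\leq\nu\sqrt{N_c}+O(1)$.

For the converse we use the first form in (\ref{cond}). There $G^\dagger Z'G/2N_c$ is a sum of independent unit exponential variables whose weights $z_j$ are the eigenvalues of $Z'/2N_c$. They satisfy $\sum z_j=0$, $|z_j|\leq\beta$ and $\sum z_j^2\leq2\beta^2$, with $\beta=1/(\eta\sqrt{2N_c})$. If $Z$ acts on color only, then $Z'=Z$ has doubly degenerate eigenvalues and we can take $\beta=1/(2\sqrt{N_c})$. In both cases, for $|t|<1/\beta$,
\begin{equation}
\log\int dU\,e^{t\xi}\leq-\sum_j\big[tz_j+\log(1-tz_j)\big]\leq\frac{\beta^2t^2}{1-\beta|t|}.\label{expmom}
\end{equation}

Fix $0<\tau<\tau'<\nu/2$, set $N_f=\tau/\beta$ and let $N_c$ be large. If $\zeta\leq1/(2\tau)$, we use $0\leq1+\zeta\xi\leq e^{\zeta\xi}$ and (\ref{expmom}) to get
\[
\log F\leq2\tau^2\zeta^2-\tfrac12N_f\log(1+\zeta^2)\leq0 .
\]
For $\zeta\geq1/(2\tau)$ and $t\geq0$, consider the function $(1+\zeta t)\,e^{-t/\tau'}/\sqrt{1+\zeta^2}$. It is below one at $t=0$. For $t>0$ it is at most $\sqrt{1+t^2}\,e^{-t/\tau'}<1$, by the definition of $\nu$. It extends continuously to $\zeta=\infty$ and vanishes at $t=\infty$, so its supremum $\vartheta$ is less than one. Putting $t=|\xi|$ we find
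\begin{equation}
F\leq\vartheta^{N_f}\int dU\,e^{N_f|\xi|/\tau'}\leq2\,\vartheta^{N_f}\exp\frac1{1-\tau/\tau'}<1 .
\end{equation}
Together with case b), the two values of $\beta$ give:

\medskip
{\bf (V)} {\it For every $N_c\geq3$, $N_f^*$ lies below the asymptotic freedom bound $11N_c/2$. As $N_c\to\infty$, $N_f^*/\sqrt{N_c}\to\nu$. For $N_f\leq(\nu/\sqrt2-o(1))\sqrt{N_c}$, every vacuum of $\epsilon_{\rm loc}$, uniform or not, is standard.}
\medskip

It remains to find the residual group when $N_f$ is large at fixed $N_c$. Order the eigenvalues as $s_1\geq s_2\geq\dots$. As $N_f\to\infty$, $F^{1/N_f}$ increases to $\max_Uy/\|S\|=(s_1+s_2)/(2\|S\|)$, uniformly in $S/\|S\|$ by Dini's theorem. This limit is maximal only for $S\propto P_0={\rm diag}(1,1,0,\dots,0)$. By (\ref{lower}) and (\ref{trial}), uniform vacua have $F(S)\to\kappa$ as $n\to0$. Taking $N_f$ large and then $n$ small therefore brings the direction of $S$ as close to $P_0$ as we wish. In particular $s_2>s_3$.

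We now show that the degeneracies of $P_0$ are exact. Stationarity of (\ref{uniform}) gives $m(s_a)\propto\int dU\,y^{N_f-1}P_{aa}$. It also gives $\sum_as_aT_0'(s_a)=nN_cN_f$, so that all $s_a\to0$ with $n$. The complexified color generator that mixes colors $a\neq b$ acts as $\delta P_{ab}=P_{bb}-P_{aa}$ and $\delta y=(s_a-s_b)P_{ba}/2$. Since $\int dU\,\delta(y^{N_f-1}P_{ab})=0$,
\begin{equation}
\int dU\,y^{N_f-1}(P_{aa}-P_{bb})=\frac{N_f-1}2\,(s_a-s_b)\,\Pi_{ab},\qquad\Pi_{ab}=\int dU\,y^{N_f-2}|P_{ab}|^2 .
\end{equation}
Similar integrations by parts are used to prove axial symmetry in nematic liquid crystals \cite{ball}. For all pairs with $s_a\neq s_b$, $\Pi_{ab}$ is thus the same multiple of $[m(s_a)-m(s_b)]/(s_a-s_b)$. By (\ref{dilute}), these $\Pi_{ab}$ agree within a factor of two when $n$ is small. They include all pairs with $a\leq2<b$.

Put $d^2=\sum_{a\leq2<b}|P_{ab}|^2$. Near $P_0$ the range of $P$ is the graph of a matrix of size $d$, so $P_{12}$ and the $P_{ab}$ with $2<a<b$ are $O(d^2)$. Fix a neighborhood of $P_0$ on which their squared moduli are at most $d^2/(8N_c)$. When the direction of $S$ is close enough to $P_0$, the values of $y$ outside this neighborhood are below a fixed fraction of its minimum on a smaller fixed neighborhood. The outside then contributes an exponentially small multiple of $\int dU\,y^{N_f-2}d^2$. For large $N_f$ it follows that $\Pi_{12}$ and the $\Pi_{ab}$ with $2<a<b$ are at most $\frac13\max_{a\leq2<b}\Pi_{ab}$. These pairs must therefore have $s_a=s_b$.

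\medskip
{\bf (VI)} {\it For every $N_c\geq3$, all sufficiently large $N_f$ and then all sufficiently low densities, the uniform vacuum breaks $SU(N_c)$ exactly to $S(U(N_c-2)\times U(2))$.}
\medskip

The instantons then prefer a common $SU(2)$ subgroup and give more mass to its two colors. For $N_c=5$ the pattern is $SU(5)\to SU(3)\times SU(2)\times U(1)$. Our proof of (VI) gives no explicit bound on $N_f$, so we have not shown that this pattern occurs in the asymptotically free range of $SU(5)$.

In conclusion, the instanton-induced interaction never condenses diquarks in its mean-field vacuum for $N_c\geq3$, whatever the number of flavors. With few flavors it selects the ordinary chiral condensate among all Wick states. With many flavors and at low density it generates an adjoint composite Higgs field, without elementary scalars and without any change in the vertex.

These are theorems about the mean-field energies (\ref{energies}), and they are not claims about the phases of full QCD. For many flavors, instanton--anti-instanton pairs are found to become important and to restore chiral symmetry \cite{molecules}, and QCD with 16 flavors is expected to be conformal in the infrared. Wick states do not describe such pairs. We have also neglected the effect of the gauge boson masses on the instanton density \cite{gies}. Whether the Higgs phase survives these effects remains open.

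\begin{thebibliography}{99}
\bibitem{thooft} G. 't Hooft, Phys. Rev. D {\bf 14}, 3432 (1976).
\bibitem{dfl} D. Diakonov, H. Forkel and M. Lutz, Phys. Lett. B {\bf 373}, 147 (1996), hep-ph/9512385.
\bibitem{csc} M. Alford, K. Rajagopal and F. Wilczek, Phys. Lett. B {\bf 422}, 247 (1998); R. Rapp, T. Sch\"afer, E. V. Shuryak and M. Velkovsky, Phys. Rev. Lett. {\bf 81}, 53 (1998).
\bibitem{carter} G. W. Carter and D. Diakonov, Phys. Rev. D {\bf 60}, 016004 (1999), hep-ph/9812445.
\bibitem{rmt} B. Vanderheyden and A. D. Jackson, Phys. Rev. D {\bf 61}, 076004 (2000), hep-ph/9910295.
\bibitem{zhou} B.-R. Zhou, hep-th/0703059 and arXiv:0904.4639.
\bibitem{wetterich} C. Wetterich, hep-ph/0011076.
\bibitem{schaefer} T. Sch\"afer, hep-lat/0102007.
\bibitem{gies} H. Gies, J. Jaeckel, J. M. Pawlowski and C. Wetterich, hep-ph/0608171.
\bibitem{vw} C. Vafa and E. Witten, Nucl. Phys. B {\bf 234}, 173 (1984).
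\bibitem{bls} V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. {\bf 76}, 3 (1994), cond-mat/9312044.
\bibitem{bfj} V. Bach, J. Fr\"ohlich and L. Jonsson, J. Math. Phys. {\bf 50}, 102102 (2009).
\bibitem{ball} J. M. Ball, arXiv:2008.04009, and references therein.
\bibitem{molecules} T. Sch\"afer and E. V. Shuryak, Phys. Rev. D {\bf 53}, 6522 (1996), hep-ph/9509337.
\end{thebibliography}

\end{document}
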